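\documentclass[11pt,letterpaper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\hX}{\hat{X}}
\newcommand{\hM}{\hat{M}}
\newcommand{\oneGSP}{$\mathbf{1}$-GSP}

\begin{document}

\title{Two Price Vectors and the Limits of Simplifying VCG}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restricting the bids allowed in an auction can remove equilibria with low revenue. D\"utting, Fischer, and Parkes showed that this approach has a limit in sponsored search: if a restriction of the VCG mechanism retains the truthful outcome for all click-through rates, then for every type profile it has efficient equilibria with arbitrarily small revenue. We give a short and self-contained proof of this theorem. It exhibits admissible bids under which every agent demands his own slot at two proportional price vectors. Efficiency, low revenue, and stability all follow by adding up the demand inequalities.
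\end{abstract}

\section{Introduction}

A designer who dislikes some equilibria of a mechanism can try to remove them by forbidding the messages they use. Milgrom~\cite{Milg10} showed that this can work in sponsored search. With a separate bid for each slot, the Vickrey-Clarke-Groves (VCG) and Generalized Second Price (GSP) mechanisms have equilibria without any revenue. These disappear when bids must be proportional to a fixed vector of click-through rates. However, the designer may not know the rates that determine the agents' values, and would then want a restriction that retains the truthful VCG outcome whatever they are.

D\"utting, Fischer, and Parkes~\cite{DFP11} found that this requirement separates the two mechanisms. GSP can meet it while guaranteeing revenue. For VCG, every restriction that meets it has efficient equilibria with arbitrarily small revenue, at every type profile. We take this impossibility result, Theorem~3 of their paper, to be its main theorem. Their results on combinatorial auctions are not considered here.

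\paragraph{Our Contribution}
We prove the impossibility theorem by means of a certificate that consists of a price vector~$r$ and a small multiple~$tr$ of it. We find admissible messages under which each agent demands his own slot at \emph{both} price vectors. As a consequence, an agent who changes slots pays at least the difference in price according to both. The high prices make it unprofitable to move up. The low prices make it unprofitable to move down, and they bound the revenue.

The original proof works with bids that satisfy approximate constraints up to an error~$\delta$, and then lets $\delta$ tend to zero. This requires an analysis of how the errors affect the optimal assignment, the VCG payments, and the cost of each deviation, and most of that analysis is left to the reader. In our proof it is replaced by one exact inequality and its sum over the agents. No limit is taken, and all auxiliary type profiles are given by a formula. The proof also covers arbitrary tie-breaking and agents with value zero, for whom the strict inequalities in the last step of the original argument are not available. We include the one classical fact that we need together with its proof.

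\paragraph{Related Work}
The closest work is the original proof~\cite{DFP11}, and we are not aware of another one. We keep its starting idea: to obtain an agent's message from an auxiliary instance in which the click-through rates above his slot are almost flat, and to control that message through the envy-freeness of VCG prices. What we add is the pair of price vectors, and a choice of auxiliary instances that matches this pair exactly.

Envy-freeness of VCG prices is due to Demange~\cite{Dema82} and Leonard~\cite{Leon83}; Kern, Manthey, and Uetz~\cite{KMU16} give an exposition based on alternating paths. Certifying an optimal assignment by prices is the standard duality argument for the assignment game of Shapley and Shubik~\cite{ShSh71}. The model of sponsored search goes back to Edelman, Ostrovsky, and Schwarz~\cite{EOS07} and Varian~\cite{Vari07}.

For GSP with payments per click, Lucier, Paes Leme, and Tardos~\cite{LPT12} showed that every Nash equilibrium earns at least half of the VCG revenue once the payment of one agent is excluded. In later work, D\"utting, Fischer, and Parkes~\cite{DFP13} used the low-revenue equilibria of VCG and GSP to motivate the study of first-price position auctions.

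\section{Preliminaries}

There are $n$ agents and $k\le n$ slots. We add dummy slots $k+1,\dots,n$, so that an \emph{assignment} is a permutation~$\sigma$ that gives slot $\sigma_i$ to agent~$i$. A \emph{type profile} $\theta=(\beta,v)$ consists of click-through rates $\beta_1>\dots>\beta_k>0$, with $\beta_j=0$ for $j>k$, and values $v_1,\dots,v_n\ge 0$. The utility of agent~$i$ in slot~$j$ is $\beta_jv_i$ minus his payment. We write $\Psi$ for the set of all such profiles. The normalization $\beta_1=1$ of~\cite{DFP11} can always be restored by rescaling~$v$. An assignment is \emph{efficient} if it maximizes $\sum_i\beta_{\sigma_i}v_i$.

A \emph{message} $x_i$ of agent~$i$ lists a bid $x_{ij}$ for each slot~$j$, with $x_{ij}=0$ for $j>k$. Given a message profile~$x$, the VCG mechanism selects an assignment~$o$ that maximizes $\sum_i x_{i,o_i}$, using an arbitrary rule to break ties. Agent~$i$ pays
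\begin{equation}\label{eq:payment}
  p_i(x)=\max_{\sigma}\sum_{\ell\ne i}x_{\ell,\sigma_\ell}-\sum_{\ell\ne i}x_{\ell,o_\ell}.
\end{equation}
The \emph{price} of a slot is the payment of the agent who receives it, and \emph{revenue} is the sum of all payments.

The \emph{VCG outcome} for $(\beta,v)$ consists of the assignment and the payments that result from the truthful bids $x_{ij}=\beta_jv_i$. We denote its vector of slot prices by $r(\beta,v)$. If $v_1\ge\dots\ge v_n$, then removing an agent moves everyone below him up by one slot, so $r=r(\beta,v)$ is given by
\begin{equation}\label{eq:steps}
  r_n=0 \qquad\text{and}\qquad r_j-r_{j+1}=(\beta_j-\beta_{j+1})\,v_{j+1}\quad\text{for $j<n$.}
\end{equation}

\section{Simplifications}

A \emph{simplification} $\hM$ of a mechanism confines each agent~$i$ to a set $\hX_i$ of messages, and leaves the rules for assignment and payment unchanged. A profile in $\hX=\prod_i\hX_i$ is an \emph{equilibrium} of $\hM$ for~$\theta$ if no agent~$i$ can increase his utility by switching to another message in~$\hX_i$. Following~\cite{DFP11}, we call $\hM$ \emph{Vickrey-preserving} on~$\Psi$ if for each $\theta\in\Psi$ some equilibrium produces the VCG outcome for~$\theta$. Nothing else will be assumed about the sets~$\hX_i$.

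\section{Sponsored Search Auctions}

\subsection{Envy-Freeness}

The following classical fact turns knowledge of prices into knowledge of messages.

\begin{proposition}[Demange~\cite{Dema82}, Leonard~\cite{Leon83}]\label{prop:envy}
Let $y$ be any message profile, number the agents so that VCG gives slot~$i$ to agent~$i$, and let $q$ be the vector of slot prices. Then $y_{ij}-y_{ii}\le q_j-q_i$ for all $i$ and~$j$.
\end{proposition}
\begin{proof}
Give the arc $a\to b$ the weight $y_{ab}-y_{aa}$. Since the identity maximizes the total bid, no cycle has positive weight. By~\eqref{eq:payment}, $q_j$ is the maximum over~$\sigma$ of the total weight of the arcs $a\to\sigma_a$ with $a\ne j$. These arcs form some cycles and a path ending in~$j$, possibly of length zero. Every such path occurs for a~$\sigma$ that fixes all vertices outside it. Hence $q_j$ is the largest weight of a path ending in~$j$, and therefore also of a walk ending in~$j$. Appending $i\to j$ to a heaviest walk ending in~$i$ gives $q_j\ge q_i+y_{ij}-y_{ii}$.
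\end{proof}

\subsection{Separating GSP from VCG}

How much revenue can a Vickrey-preserving simplification guarantee? For GSP, consider the simplification \oneGSP, in which each agent submits one non-negative bid, slots are assigned in order of the bids, and slot $j\le k$ costs the $(j+1)$st highest bid, or zero if there is none. It is Vickrey-preserving on~$\Psi$~\cite[Corollary~1]{DFP11} and has the following guarantee.

\begin{theorem}\label{thm:gsp}
Let $(\beta,v)\in\Psi$ and $r=r(\beta,v)$. The revenue of \oneGSP\ in any equilibrium is at least $\frac12(r_2+\dots+r_n)$.
\end{theorem}

For efficient equilibria this is Theorem~2 of~\cite{DFP11}, and the version for all equilibria parallels the result of~\cite{LPT12}. We claim no novelty for it, and give a brief proof in Appendix~\ref{app:gsp} so that both sides of the separation are established here. It is not used in what follows.

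We now come to the main theorem.

\begin{theorem}[{D\"utting, Fischer, and Parkes~\cite[Theorem~3]{DFP11}}]\label{thm:main}
Suppose that a simplification $\hM$ of VCG is Vickrey-preserving on~$\Psi$, and let $\theta\in\Psi$ and $\epsilon>0$. Then $\hM$ has an equilibrium for~$\theta$ whose assignment is efficient and whose revenue is at most~$\epsilon$.
\end{theorem}

The idea is easiest to see when the values are positive and distinct, in which case $r$ can be the vector of true VCG prices. Agent~$i$ sends the message he would send if the differences in click-through rates above his slot were shrunk by a factor~$t$. In that instance the price differences above his slot are those of~$tr$, and the ones below are those of~$r$. He therefore demands his slot at both $r$ and~$tr$. The number~$m$ and the vector~$w$ in the proof serve only to accommodate ties and zeros.

\begin{proof}
Let $\theta=(\beta,v)$ with $v_1\ge\dots\ge v_n$, and let $m$ be the minimum of $k$, $n-1$, and the number of positive values. Call the agents and slots after the first~$m$ the \emph{tail}. A tail agent is indifferent among the tail slots, because they are all dummies, or there is only one, or his value is zero. So every assignment that fixes $1,\dots,m$ is efficient.

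Let $w_i=v_1+1/i$ for $i\le m+1$ and $w_i=0$ otherwise, and put $r=r(\beta,w)$. By~\eqref{eq:steps},
\[
  r_1>\dots>r_{m+1}=\dots=r_n=0 .
\]
Choose $t\in(0,1)$ such that $t\sum_jr_j\le\epsilon$ and $tw_1\le v_i$ for all $i\le m$, and let $Q=\{r,tr\}$. We will find $x\in\hX$ and a numbering of the tail agents such that for all $i$ and~$j$,
\begin{align}
  x_{ij}-x_{ii} &\le \min_{q\in Q}\,(q_j-q_i), \label{eq:min}\\
  (\beta_j-\beta_i)\,v_i &\le \max_{q\in Q}\,(q_j-q_i). \label{eq:max}
\end{align}

\emph{The messages.} For $i\le m+1$, define click-through rates $\beta^i$ by
\[
  \beta^i_j=\beta_i+t(\beta_j-\beta_i)\quad\text{for $j\le i$,}\qquad \beta^i_j=\beta_j\quad\text{for $j\ge i$.}
\]
Since $(\beta^i,w)\in\Psi$, some $y^i\in\hX$ produces its VCG outcome. This outcome fixes $1,\dots,m$, and by~\eqref{eq:steps} the price of slot~$j$ minus that of slot~$i$ is $t(r_j-r_i)$ for $j\le i$ and $r_j-r_i$ for $j\ge i$. As $r$ is non-increasing, this difference is the right-hand side of~\eqref{eq:min}. For $i\le m$ let $x_i$ be the message of agent~$i$ in~$y^i$. Then~\eqref{eq:min} holds by Proposition~\ref{prop:envy}.

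The tail agents all take their messages from $y^{m+1}$, whose price vector is~$tr$, and we renumber them according to the slots they receive there. For $i>m$, Proposition~\ref{prop:envy} gives $x_{ij}-x_{ii}\le tr_j$, which is~\eqref{eq:min} because $r_i=0$.

\emph{The values.} Compare the value step $(\beta_\ell-\beta_{\ell+1})v_i$ with the price step $r_\ell-r_{\ell+1}=(\beta_\ell-\beta_{\ell+1})w_{\ell+1}$. If $\ell<i$, the value step is at most the price step: for $\ell\le m$ because $v_i<w_{\ell+1}$, and for $\ell>m$ by indifference. If $\ell\ge i$, it is at least $t$ times the price step: for $\ell\le m$ by the choice of~$t$, and for $\ell>m$ because the price step is zero. Adding the steps between $i$ and~$j$ gives~\eqref{eq:max}.

\emph{The equilibrium.} Let $o$ be the assignment selected for~$x$, and let $q\in Q$. In the inequalities $x_{i,o_i}-x_{ii}\le q_{o_i}-q_i$, the right-hand sides sum to zero and the left-hand sides to at least zero. So all of them are equalities, both for $q=r$ and for $q=tr$. As $t\ne1$, this forces $r_{o_i}=r_i$ and $x_{i,o_i}=x_{ii}$ for every~$i$. Hence $o$ fixes $1,\dots,m$ and is efficient, and $\beta_{o_i}v_i=\beta_iv_i$ for every~$i$.

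Now sum~\eqref{eq:min} over all agents other than~$i$. For every assignment~$\sigma$ and both $q\in Q$,
\begin{equation}\label{eq:sum}
  \sum_{\ell\ne i}\bigl(x_{\ell,\sigma_\ell}-x_{\ell,o_\ell}\bigr)\le\sum_{\ell\ne i}\bigl(q_{\sigma_\ell}-q_\ell\bigr)=q_i-q_{\sigma_i}.
\end{equation}
With $q=tr$ this shows that $p_i(x)\le tr_i$, so revenue is at most~$\epsilon$. If agent~$i$ deviates and the assignment becomes~$\sigma$, then by~\eqref{eq:payment} and~\eqref{eq:sum} his payment changes by at least $\max_{q\in Q}(q_{\sigma_i}-q_i)$. By~\eqref{eq:max}, his value changes by at most the same amount. Thus $x$ is an equilibrium.
\end{proof}

The argument gives slightly more than was stated. It uses only that at most $k+1$ particular VCG outcomes can be produced by messages in~$\hX$, in equilibrium or not. It also places no restriction on the deviation in the last step, so $x$ is an equilibrium of the unrestricted VCG mechanism as well.

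\section{Conclusion and Future Work}

A bidding language for VCG that can reproduce the truthful outcome for all click-through rates contains messages that support an efficient assignment at high and at low prices simultaneously. The high prices protect the assignment, while the low prices bound what the auctioneer collects. The construction relies on click-through rates that are almost flat above a given slot. It would be interesting to determine how much revenue a simplification of VCG can guarantee when the designer knows that the rates lie in a smaller set that excludes such vectors.

\appendix

\section{Proof of Theorem~\ref{thm:gsp}}\label{app:gsp}

Let $v_1\ge\dots\ge v_n$, and let $\pi_1\ge\dots\ge\pi_n=0$ be the slot prices in an equilibrium of \oneGSP. We show by downward induction on~$j$ that
\[
  \pi_{j-1}+\pi_j\ge r_j\qquad\text{for $2\le j\le n$.}
\]
Summing over~$j$ then proves the theorem.

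If $j>k$ or $j=n$, then $r_j=0$ and the claim holds. Otherwise one of the agents $1,\dots,j+1$, say~$i$, holds a slot $s>j$. The $j$th highest bid is $\pi_{j-1}$, and by bidding just above it agent~$i$ would get slot~$j$ or a better one at price $\pi_{j-1}$. This deviation is not profitable, so
\[
  \pi_{j-1}-\pi_s\ge(\beta_j-\beta_s)\,v_i\ge(\beta_j-\beta_s)\,v_{j+1}\ge r_j-r_s,
\]
where the last inequality follows from~\eqref{eq:steps}. Since $\pi_j\ge\pi_{s-1}$, the induction hypothesis for~$s$ gives
\[
  \pi_{j-1}+\pi_j\ge r_j-r_s+\pi_s+\pi_{s-1}\ge r_j . \tag*{\qedsymbol}
\]

\end{document}
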